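\documentclass[letterpaper,11pt]{article}

\usepackage{microtype}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\eps{\varepsilon}

\title{A direct proof of the cyclic group barrier for matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T_p$ be the tensor of addition modulo $p$. Alman and Vassilevska Williams gave an explicit limit on the square and rectangular matrix multiplication exponents that can be obtained by zeroing out powers of a monomial degeneration of $T_p$. We give a short proof of their theorem, for every $p\geq 2$ and with no loss in the constants.

The proof sorts the variables, runs Gaussian elimination in a group ring, and applies the AM--GM inequality to three numbers. It works on the given tensor power, extracts no diagonal subtensor, and takes no limits. In particular, it does not rely on the cap set theorem, slice rank, or the asymptotic spectrum of tensors.
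\end{abstract}

\section{Introduction}

How many arithmetic operations does it take to multiply two matrices? Write $\omega_\eps$ for the exponent of multiplying an $n\times n^\eps$ matrix by an $n^\eps\times n$ matrix. The two quantities of most interest are $\omega=\omega_1$ and the largest $\alpha$ with $\omega_\alpha=2$. Strassen~\cite{Str69} showed that $\omega<3$, and it is a long-standing conjecture that $\omega=2$.

For several decades, the records for $\omega$ and $\alpha$ came from one recipe. One starts with a tensor $T$ of small border rank, and sets variables of a power $T^{\otimes N}$ to zero until a disjoint sum of matrix products is left. Sch\"onhage's asymptotic sum inequality~\cite{Sch81} then gives a bound on the exponent. Alman and Vassilevska Williams~\cite{AV18a} observed that the tensors of Strassen~\cite{Str87} and of Coppersmith and Winograd~\cite{CW90} can be taken to be monomial degenerations of $T_p$, the tensor of addition modulo $p$. They proved that, for fixed $p$, no such starting tensor can lead the recipe to $\omega=2$. (The recent bound $\omega\leq 9/4$~\cite{Ope26} uses polynomial multiplication tensors of growing size; see~\cite{ABZ26} for how barriers of this type relate to it.)

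\subsection{The barrier for monomial degenerations of $T_p$.}\label{sec:constant}

The barrier is stated in terms of a constant $c_p$ with $1<c_p<p$. When $p$ is a prime power,
\[
c_p:=\min_{0<\rho\leq1}\ \rho^{-(p-1)/3}\,(1+\rho+\cdots+\rho^{p-1}).
\]
For all other $p\geq2$, we put $c_p:=p^{1-\kappa/p}$, where $\kappa:=\frac12\ln\bigl(\frac23\cdot2^{2/3}\bigr)\approx0.02831$. These are the constants of~\cite{AV18a}.\footnote{There the minimizing $\rho$ is specified by its critical point equation. The formula for $\kappa$ is printed there with $2^{3/2}$ in place of $2^{2/3}$; the numerical value $0.02831$ given next to it is the one we use.} We give a new proof of the main theorem of that paper, \cite[Theorem~6.1]{AV18a}.

\begin{theorem}[Informal]\label{thm:informal}
Let $\eps\in(0,1]$. Any upper bound on $\omega_\eps$ obtained by zeroing out a power of a monomial degeneration of $T_p$ is at least $(1+\eps)\log_{c_p}p$. (The formal version is Theorem~\ref{thm:main}.)
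\end{theorem}

Our argument gives the factor $(4+2\eps)/3$ in place of $1+\eps$. The two agree at $\eps=1$, and the first is larger when $\eps<1$.

\subsection{Proof Outline}

Suppose that $T_p^{\otimes N}$ has a monomial degeneration into a disjoint sum $M$ of matrix products. We will give each variable a positive cost in such a way that the total cost is small, while the three costs in any term of $M$ multiply to at least $1$. There are three steps.
\begin{itemize}
\item In Section~\ref{sec:ring}, we define costs in the group ring of $\Z_p^N$, so that three elements with a nonzero product have costs multiplying to at least $1$. For any order on the monomials, Gaussian elimination finds one ring element with each leading monomial, at small total cost.
\item In Section~\ref{sec:order}, we order the variables so that no term of $T_p^{\otimes N}$ lies below a term of $M$.
\item In Section~\ref{sec:main}, we combine the two. The three ring elements attached to a term of $M$ have a nonzero product, since their leading monomials cannot be cancelled. Summing the AM--GM inequality over the terms of $M$ finishes the proof.
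\end{itemize}
The estimate on $c_p$ that we need is in Appendix~\ref{sec:calc}. No result from the literature is used in the proofs.

\subsection{Comparison with Past Work}

\paragraph{Other proofs of the barrier.}
The proof in~\cite{AV18a} extracts a large diagonal from $M$ by random hashing into a Salem--Spencer set. It then removes the degeneration by a pigeonhole argument, and quotes the upper bounds on tri-colored sum-free sets~\cite{BCC17a,KSS18} that grew out of the solution of the cap set problem~\cite{CLP17,EG17}. Blasiak et al.~\cite{BCC17a} had earlier used those bounds to limit the group-theoretic approach. In~\cite{AV18b}, the hashing is replaced by Strassen's degeneration of a matrix product into a diagonal~\cite{Str87}.

The shortest previous route that we know of is Alman's~\cite{Alm19}, through asymptotic slice rank. It has four ingredients: the monotonicity of slice rank under degeneration, Strassen's degeneration into a diagonal, Tao's lemma on the slice rank of a diagonal, and an asymptotic estimate for the slice rank of tensor powers. Christandl, Vrana and Zuiddam~\cite{CVZ21} and Christandl, Le Gall, Lysikov and Zuiddam~\cite{CLLZ25} work instead with asymptotic subrank and Strassen's support functionals~\cite{Str91}, whose basic properties they take as given.

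These last three papers cover arbitrary degenerations and many other starting tensors, which we do not. Our inequalities, including the factor $(4+2\eps)/3$, can also be derived from the support functionals, so we claim only the proof. In it, the four ingredients above are replaced by Lemmas~\ref{lem:cost}, \ref{lem:elim} and~\ref{lem:order}, each proved in a few lines.

\paragraph{Sources of the ideas.}
The closest earlier argument is Petrov's group ring proof of the cap set bound~\cite{Pet16}. From it we take the use of Gaussian elimination to prescribe leading monomials, and the test of a product by its coefficient at the identity. Petrov applies these to progression-free sets, matchings and sumsets. The nilpotent elements of Lemma~\ref{lem:cost} are classical~\cite{Ols69}, and are used for matrix multiplication barriers in~\cite{BCC17b}. Passing to a prime power dividing $p$ follows~\cite{BCC17a}. The idea of ordering the variables so that the support of a tensor is an antichain is due to Strassen~\cite{Str91}, who applied it to matrix multiplication; Sawin and Tao~\cite{ST16} use it to bound slice rank. Fractional weights in place of a degree cutoff appear in Derksen's treatment of cap sets~\cite{Der20}.

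What we add is a way of joining these ideas which removes the intermediate steps. Putting the weights of the degeneration into the order lets Petrov's test run on every term of $M$, so neither a diagonal nor a monotonicity theorem is needed. Tracking one cost per variable through the elimination gives an exact inequality, so no tail bound or further tensor power is needed.

\section{Preliminaries}\label{sec:prelims}

\subsection{Tensors}

A \emph{tensor} is a trilinear form in three disjoint sets of variables $X,Y,Z$. Its \emph{terms} are the products $xyz$ that have a nonzero coefficient. All our tensors have coefficients $0$ and $1$, so we treat them as sets of terms. The field over which one multiplies matrices will therefore play no role.

For an integer $p\geq2$, the tensor $T_p$ has one term $x_gy_hz_l$ for each solution of $g+h+l=0$ in $\Z_p$. The power $T^{\otimes N}$ of a tensor $T$ has variable sets $X^N,Y^N,Z^N$, and its terms are the triples that form a term of $T$ in each of the $N$ coordinates. For $T_p^{\otimes N}$ we identify each variable set with a copy of $\Z_p^N$, so that $xyz$ is a term exactly when $x+y+z=0$.

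The matrix multiplication tensor is
\[
\langle n,m,r\rangle=\sum_{i=1}^n\sum_{j=1}^m\sum_{k=1}^r x_{ij}y_{jk}z_{ki}.
\]
A \emph{disjoint sum} is a sum of tensors with no variables in common, and $F\odot A$ is the disjoint sum of $F$ copies of $A$. We identify two tensors if they agree after renaming variables and discarding unused ones.

\subsection{Degenerations and Zeroing Out}

Assign an integer \emph{weight} to each variable of a tensor $B$, and let the weight of a term be the sum of the weights of its three variables. If no term of $B$ has negative weight, then the terms of weight $0$ form a \emph{monomial degeneration} of $B$. A \emph{zeroing out} of $B$ is obtained by setting some of its variables to zero.

\begin{lemma}\label{lem:compose}
If $T$ is a monomial degeneration of $T_p$, then every zeroing out of $T^{\otimes N}$ is a monomial degeneration of $T_p^{\otimes N}$.
\end{lemma}

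\begin{proof}
Give each variable of $T_p^{\otimes N}$ the sum of the weights of its $N$ coordinates, plus $1$ if it is set to zero. Every term of $T_p^{\otimes N}$ then has nonnegative weight. The weight is $0$ exactly when each coordinate is a term of $T$ and none of the three variables is set to zero.
\end{proof}

\section{Costs in the Group Ring}\label{sec:ring}

Fix a prime power $q\geq2$ dividing $p$ and a real number $\rho\in(0,1]$, and put
\begin{equation}\label{eq:lambda}
\lambda:=\frac pq\,\rho^{-(q-1)/3}\,(1+\rho+\cdots+\rho^{q-1}).
\end{equation}
If $p$ is a prime power, the choice to keep in mind is $q=p$, with $\rho$ such that $\lambda=c_p$. Let $\ell$ be the prime dividing $q$. We work in the group ring of $\Z_p^N$ over $\F_\ell$,
\[
R:=\F_\ell[t_1,\ldots,t_N]/(t_1^p-1,\ldots,t_N^p-1).
\]
The monomials $t^g=t_1^{g_1}\cdots t_N^{g_N}$ with $g\in\Z_p^N$ form a basis of $R$, and $t^gt^h=t^{g+h}$.

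We will use a second basis $\mathcal B$. Let $s_i:=t_i^{p/q}-1$. Since $q$ is a power of the characteristic, $s_i^q=t_i^p-1=0$. Let $\mathcal B$ consist of the products
\begin{equation}\label{eq:basis}
\prod_{i=1}^N t_i^{d_i}s_i^{e_i},\qquad 0\leq d_i<p/q,\quad 0\leq e_i<q.
\end{equation}
This is a basis because, for each $i$, the polynomials $t_i^{d}s_i^{e}$ in this range have the degrees $0,1,\ldots,p-1$, once each. Give the element~\eqref{eq:basis} the \emph{cost} $\rho^{\,e_1+\cdots+e_N-(q-1)N/3}$. Summing one coordinate at a time shows that the total cost of $\mathcal B$ is $\lambda^N$. For a nonzero $u\in R$, let $\|u\|$ be the largest cost of an element of $\mathcal B$ that appears in the expansion of $u$.

\begin{lemma}\label{lem:cost}
If $u,v,w\in R$ and $uvw\neq0$, then $\|u\|\,\|v\|\,\|w\|\geq1$.
\end{lemma}

\begin{proof}
Some three elements of $\mathcal B$, one from the expansion of each of $u,v,w$, have a nonzero product. As $s_i^q=0$, their three exponents of $s_i$ add up to at most $q-1$, for every $i$. The product of their costs is therefore $\rho^E$ with $E\leq0$, which is at least $1$.
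\end{proof}

Given a total order on $\Z_p^N$, the \emph{leader} of a nonzero $u\in R$ is the largest $g$ such that $t^g$ has a nonzero coefficient in $u$. The order need not respect the group operation.

\begin{lemma}\label{lem:elim}
For every total order on $\Z_p^N$, there are nonzero elements $u_g\in R$, one for each $g\in\Z_p^N$, such that $u_g$ has leader $g$ and $\sum_g\|u_g\|\leq\lambda^N$.
\end{lemma}

\begin{proof}
Go through $\mathcal B$ from cheapest to most expensive. While the current element has the same leader as an earlier output, subtract a multiple of that output to lower its leader. Then output the result. We never reach zero, since the earlier outputs lie in the span of the earlier elements of $\mathcal B$.

The output $u$ made from $b\in\mathcal B$ is a combination of $b$ and earlier elements of $\mathcal B$, so $\|u\|$ is at most the cost of $b$. The $p^N$ outputs have distinct leaders, so each $g$ is the leader of exactly one.
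\end{proof}

\section{Ordering the Variables}\label{sec:order}

This section uses the shape of matrix multiplication: each of the indices $i,j,k$ occurs in two variables of a term, so we can sort it upward in one and downward in the other.

\begin{lemma}\label{lem:order}
Let $M$ be a disjoint sum of matrix multiplication tensors which is a monomial degeneration of a tensor $B$ over $X,Y,Z$. There are total orders on $X$, $Y$ and $Z$ with the following property. If $xyz$ is a term of $M$, and $x'y'z'$ is a term of $B$ with $x'\leq x$, $y'\leq y$ and $z'\leq z$, then $(x',y',z')=(x,y,z)$.
\end{lemma}

\begin{proof}
Name the variables of $M$ as $x_{ij},y_{jk},z_{ki}$, using disjoint ranges of integer indices for different summands. Sort each of $X,Y,Z$ by increasing weight. Among variables of equal weight, put those not used in $M$ last, in any order, and sort the others lexicographically by the keys
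\[
x_{ij}\mapsto(i,j),\qquad y_{jk}\mapsto(-j,k),\qquad z_{ki}\mapsto(-i,-k).
\]

The weights of $x',y',z'$ are at most those of $x,y,z$, respectively. The former have a nonnegative sum and the latter sum to $0$, so corresponding weights are equal. Hence $x'y'z'$ is a term of $M$, and all three comparisons are decided by the keys.

Write $xyz=x_{ij}y_{jk}z_{ki}$ and $x'y'z'=x_{i'j'}y_{j'k'}z_{k'i'}$. From $x'\leq x$ and $z'\leq z$ we get $i'\leq i\leq i'$. Given this, $x'\leq x$ and $y'\leq y$ yield $j'\leq j\leq j'$. Finally, $y'\leq y$ and $z'\leq z$ yield $k'\leq k\leq k'$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We first bound the matrix products that can be found in $T_p^{\otimes N}$. They need not all have the same shape.

\begin{theorem}\label{thm:packing}
Suppose that the disjoint sum $M$ of the tensors $\langle n_f,m_f,r_f\rangle$, $1\leq f\leq F$, is a monomial degeneration of $T_p^{\otimes N}$. Then, for every choice of $q$ and $\rho$ in~\eqref{eq:lambda},
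\[
\sum_{f=1}^F(n_fm_fr_f)^{2/3}\leq\lambda^N.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:order} gives orders on the three copies $X,Y,Z$ of $\Z_p^N$. Apply Lemma~\ref{lem:elim} to each of them, to get families $(u_x)_{x\in X}$, $(v_y)_{y\in Y}$ and $(w_z)_{z\in Z}$ in $R$.

Let $xyz$ be a term of $M$, and consider the coefficient of $t^0$ in $u_xv_yw_z$. Contributions to it come only from monomials $t^{x'},t^{y'},t^{z'}$ of the three factors with $x'+y'+z'=0$. These satisfy $x'\leq x$, $y'\leq y$ and $z'\leq z$, so by Lemma~\ref{lem:order} the only contribution is from the three leaders, and it is nonzero. Lemma~\ref{lem:cost} now gives $\|u_x\|\,\|v_y\|\,\|w_z\|\geq1$. If the term lies in the $f$th summand, the AM--GM inequality turns this into
\[
(n_fm_fr_f)^{-1/3}\ \leq\ \frac13\left(\frac{\|u_x\|}{r_f}+\frac{\|v_y\|}{n_f}+\frac{\|w_z\|}{m_f}\right).
\]
Add these inequalities over all terms of $M$. The $f$th summand has $n_fm_fr_f$ terms. Each of its $x$-variables lies in $r_f$ of them, each $y$-variable in $n_f$, and each $z$-variable in $m_f$. Since the summands share no variables,
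\[
\sum_{f=1}^F(n_fm_fr_f)^{2/3}\ \leq\ \frac13\Bigl(\sum_{x\in X}\|u_x\|+\sum_{y\in Y}\|v_y\|+\sum_{z\in Z}\|w_z\|\Bigr)\ \leq\ \lambda^N.\qedhere
\]
\end{proof}

We can now prove the theorem of Alman and Vassilevska Williams. The number $\omega'_\eps$ below is the upper bound on $\omega_\eps$ that the recipe produces, using the bound $p^N$ on the border rank of $T^{\otimes N}$.

\begin{theorem}\label{thm:main}
Let $p\geq2$ and $\eps\in(0,1]$, and let $T$ be a monomial degeneration of $T_p$. Suppose that $F\odot\langle G,G^\eps,G\rangle$ is a zeroing out of $T^{\otimes N}$, where $F,N\geq1$, and that $\omega'_\eps$ satisfies $G^{\omega'_\eps}=\lceil p^N/F\rceil$. Then
\[
\omega'_\eps\ \geq\ \frac{4+2\eps}{3}\,\log_{c_p}p\ \geq\ (1+\eps)\log_{c_p}p.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:constant}, we have $1<c_p<p$, and we can choose $q$ and $\rho$ with $\lambda\leq c_p$. Lemma~\ref{lem:compose} and Theorem~\ref{thm:packing} then give
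\[
F\,G^{(4+2\eps)/3}\leq c_p^N.
\]
In particular $F<p^N$, so $G^{\omega'_\eps}>1$ and hence $G>1$. Raising the displayed inequality to the power $\theta:=\log_{c_p}p>1$, we obtain
\[
G^{\omega'_\eps}\ \geq\ \frac{p^N}{F}\ \geq\ F^{\theta-1}\,G^{\theta(4+2\eps)/3}\ \geq\ G^{\theta(4+2\eps)/3}.
\]
This proves the first inequality. The second holds because $\eps\leq1$.
\end{proof}

Setting $\omega'_\eps\leq2$ and solving for $\eps$ gives the barrier for $\alpha$. The rightmost expression below is the bound in~\cite[Corollary~6.1]{AV18a}.

\begin{corollary}
If the construction in Theorem~\ref{thm:main} certifies $\alpha\geq\eps$, meaning that $\omega'_\eps\leq2$, then
\[
\eps\ \leq\ \frac{3}{\log_{c_p}p}-2\ \leq\ \frac{2}{\log_{c_p}p}-1.
\]
\end{corollary}

\newcommand{\etalchar}[1]{$^{#1}$}
\appendix

\section{Estimating the Constant}\label{sec:calc}

Here we compare the quantity $\lambda$ of~\eqref{eq:lambda} with the constant $c_p$ of Section~\ref{sec:constant}.

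\begin{lemma}\label{lem:constant}
For every $p\geq2$ we have $1<c_p<p$, and $\lambda\leq c_p$ for some choice of $q$ and $\rho$.
\end{lemma}

\begin{proof}
Let $q\geq2$ be any prime power dividing $p$, and take $\rho=2^{-1/(q-1)}$. By convexity, $2^{-\tau}\leq1-\tau/2$ for $\tau\in[0,1]$. Averaging over $\tau=j/(q-1)$ for $0\leq j<q$ gives $1+\rho+\cdots+\rho^{q-1}\leq3q/4$. For this choice, therefore,
\[
\lambda\ \leq\ \tfrac34\cdot2^{1/3}\,p\ =\ e^{-2\kappa}p\ <\ p.
\]
If $p$ is not a prime power, then $c_p=p\,e^{-\kappa(\ln p)/p}\geq e^{-2\kappa}p\geq\lambda$, and $1<c_p<p$ is immediate from the definition. If $p$ is a prime power, take $q=p$. Then $c_p$ is the minimum of $\lambda$ over $\rho\in(0,1]$, which is attained because $\lambda\to\infty$ as $\rho\to0$. This minimum is less than $p$ by the display, and it exceeds $1$ because every value of $\lambda$ does.
\end{proof}

\end{document}
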